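\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,width=16.2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\ddc}{dd^c}
\newcommand{\dc}{d^c}
\newcommand{\Tube}{\mathrm{Tube}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\upm}{\overline{\mathrm m}}
\newcommand{\lowm}{\underline{\mathrm m}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\Cc}{\mathscr C}
\newcommand{\Fc}{\mathscr F}
\newcommand{\Kc}{\mathscr K}
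\newcommand{\Lc}{\mathscr L}
\newcommand{\Mc}{\mathscr M}
\newcommand{\Nc}{\mathscr N}
\newcommand{\Pc}{\mathscr P}
\newcommand{\Qc}{\mathscr Q}

\title[Optimal boundary conditions for the tangent theorem]{Positive plurisubharmonic currents: Optimal boundary conditions for the tangent theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a positive plurisubharmonic $(p,p)$-current on a complex manifold of dimension $k$, and let $B$ be a relatively compact open subset of a K\"ahler submanifold of dimension $l$. Nguy\^en proved that $T$ has tangent currents and generalized Lelong numbers along $B$ when $T$ is approximable by differences of positive plurisubharmonic forms with uniform $\Cc^3$ bounds near $\partial B$. We remove the approximation and find the exact mass growth that can be allowed at the boundary.

Suppose that, near $\partial B$, the mass of $T$ in the tube of radius $r$ is $O(r^{2\min(k-l,k-p)-2}G(|\log r|))$, with $G$ decreasing. The tangent theorem holds for all such currents if and only if $\int^\infty\sqrt{G(s)/s}\,ds<\infty$. The threshold is the same for pluriharmonic currents, whereas for closed currents it is $\int^\infty G(s)\,ds<\infty$. The conclusions are also strengthened: the tangent currents are fully conic, and all the generalized Lelong numbers are totally intrinsic.

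Without any boundary or K\"ahler hypothesis, we show that the top Lelong number exists and we obtain the optimal logarithmic bound for all the other Lelong means.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

\subsection{Motivations}
Let $X$ be a complex manifold of dimension $k$. We use $\dc=\frac1{2\pi i}(\partial-\overline\partial)$, so $\ddc\log|z|$ is the Dirac mass at $0\in\C$. A real $(p,p)$-current $T$ is \emph{plurisubharmonic} if $\ddc T\ge0$ and \emph{pluriharmonic} if $\ddc T=0$. By the work of Lelong \cite{Le} and Skoda \cite{Sk}, a positive plurisubharmonic current has a Lelong number at each point, and its dilates at that point have locally bounded mass. Along a submanifold of positive dimension both statements can fail. We determine here how much has to be assumed to recover them.

\smallskip
\noindent\textbf{Notation.} Throughout, $V\subset X$ is a submanifold of dimension $1\le l<k$, $B\Subset V$ is open, $0\le p<k$, and
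\[
n:=k-l,\qquad q:=k-p,\qquad \lowm:=\max(0,l-p),\qquad \upm:=\min(l,q).
\]
Thus $q-\lowm=\min(n,q)\ge1$. Let $\pi:\E\to V$ be the normal bundle, $\P(\E)$ its bundle of lines, and $A_\lambda$ the multiplication by $\lambda\in\C^*$ in the fibers. A current on $\E$ is \emph{$V$-conic} if it is invariant under all $A_\lambda$. We identify $V$ with the zero section, and forms on $V$ with their pull-backs. Let $\omega$ be a Hermitian form on $V$ and $h=\|\cdot\|$ a Hermitian metric on $\E$. Put
\[
\varphi(y):=\|y\|^2,\qquad \alpha:=\ddc\log\varphi,\qquad \alpha_\epsilon:=\ddc\log(\varphi+\epsilon^2),\qquad\beta:=\ddc\varphi,
\]
and $\Tube(B,r):=\{y\in\pi^{-1}(B):\|y\|<r\}$. The unit disc is $\D$.

\subsection{The theories of Dinh--Sibony and Alessandrini--Bassanelli}
Let $\tau$ be an admissible map from a neighborhood of $\overline B$ in $X$ to $\E$ (see Subsection \ref{SS:adm}). A \emph{tangent current} to $T$ is a limit of
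\[
T_\lambda:=(A_\lambda)_*\tau_*T
\]
along a sequence $\lambda\to\infty$ for which the masses are locally bounded. Dinh and Sibony \cite{DS} introduced this notion. They proved that tangent currents exist and are $V$-conic when $T$ is positive closed, $X$ is K\"ahler and $\supp T\cap V$ is compact. Vu \cite{Vu} relaxed the K\"ahler assumption.

An \emph{adapted chart} is a holomorphic chart $(z,w)\in\C^n\times\C^l$ in which $V=\{z=0\}$. In such a chart we write $\omega_z:=\ddc\|z\|^2$, $\omega_w:=\ddc\|w\|^2$ and $\alpha_z:=\ddc\log\|z\|^2$. For $W\subset V$ relatively compact in the chart and $r$ small, set
\begin{align*}
\mu_j(W,r)&:=\frac1{r^{2(q-j)}}\int_{\|z\|<r,\ w\in W}T\wedge\omega_w^j\wedge\omega_z^{q-j},\\
\varkappa_j(W,r)&:=\int_{r/2\le\|z\|<r,\ w\in W}T\wedge\omega_w^j\wedge\alpha_z^{q-j}.
\end{align*}
For $T$ positive we have $0\le\varkappa_j\le4^q\mu_j$, and $\mu_j=0$ unless $\lowm\le j\le\upm$.

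\begin{theorem}[Alessandrini--Bassanelli \cite{AB}]\label{T:AB}
Let $T$ be positive plurisubharmonic in an adapted chart and let $l<q$. Near each point of $V$ there is a plurisubharmonic function $f\ge0$ on $V$ such that $\lim_{r\to0}\mu_l(W,r)=\int_Wf\,\omega_w^l$ for all small balls $W$.
\end{theorem}

\subsection{Nguy\^en's tangent theorem}
Nguy\^en \cite{N1} brought the two theories together by means of
\begin{align*}
\nu_j(T,B,r)&:=\frac1{r^{2(q-j)}}\int_{\Tube(B,r)}\tau_*T\wedge\omega^j\wedge\beta^{q-j},\\
\kappa_j(T,B,r)&:=\lim_{\epsilon\to0}\int_{\Tube(B,r)}\tau_*T\wedge\omega^j\wedge\alpha_\epsilon^{q-j},\qquad \lowm\le j\le\upm.
\end{align*}
These means depend on $\tau,\omega,h$. The limit $\nu_j(T,B)$ of $\nu_j(T,B,r)$ as $r\to0$ is the \emph{$j$-th generalized Lelong number}. It is \emph{totally intrinsic} if it depends neither on $\tau$ nor on $h$.

\begin{theorem}[{Nguy\^en \cite[Tangent Theorem I]{N1}}]\label{T:N}
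Let $\omega$ be K\"ahler, let $B$ be piecewise $\Cc^2$, and let $\tau$ be strongly admissible in the sense of \cite{N1}. Let $T$ be positive plurisubharmonic near $\overline B$. Assume that $T=T^+-T^-$, where $T^\pm$ are weak limits, near $\overline B$, of positive plurisubharmonic $\Cc^3$ forms with bounded masses and with bounded $\Cc^3$-norms on a neighborhood of $\partial B$ in $X$. Then:
\begin{enumerate}
\item the numbers $\nu_j(T,B)$ exist and do not depend on $\tau$, and $\kappa_j(T,B,r)\to\nu_j(T,B)$ for $j>l-p$;
\item $\nu_{\upm}(T,B)$ is nonnegative and totally intrinsic;
\item tangent currents $T_\infty$ exist and are positive plurisubharmonic, and $T_\infty\wedge\omega^{\lowm}$ is $V$-conic and pluriharmonic.
\end{enumerate}
\end{theorem}

Approximation hypotheses of this kind are kept in the later articles \cite{N2,NT,CNS}. The first of these shows that all the $\nu_j$ are totally intrinsic in some situations, including that of Dinh--Sibony. The other two extend the uniqueness criteria of Blel--Demailly--Mouzali \cite{BDM}. For \emph{closed} currents, Ahn \cite{Ahn} obtained local existence and uniqueness of tangent currents from integrability conditions imposed along the whole of $V$. Related conditions occur in the slicing theory of Ben Messaoud and El Mir \cite{BE}.

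\subsection{Main purpose of the article, and a new class of currents}
The hypothesis of Theorem \ref{T:N} forces $T$ to have bounded coefficients near $\partial B$. So it excludes every current whose singularities reach the boundary. Our purpose is to replace it by the optimal condition on the mass of $T$ near $\partial B$, and to describe what remains true under no condition at all.

\begin{definition}\label{D:thin}
A positive plurisubharmonic current $T$ is \emph{thin} at $x\in V$ if there are an adapted chart and a neighborhood $W$ of $x$ in $V$ such that, for $\lowm<j\le\upm$,
\[
\text{(a)}\quad\int_0\mu_j(W,r)\,\frac{dr}r<\infty,\qquad\qquad
\text{(b)}\quad\int_0\sqrt{\varkappa_j(W,r)}\,\frac{dr}r<\infty.
\]
Condition (b) is dropped if $T$ is closed near $x$. We denote by $Z=Z(T)$ the closed set of points of $V$ at which $T$ is not thin.
\end{definition}

Nothing is required of $\mu_{\lowm}$, nor of the size of $dT$ or $\ddc T$.

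\subsection{Statement of the main general results}
In the following statements $X$ is arbitrary and $\tau$ is any admissible map.

\begin{theorem}[Tangent Theorem]\label{T:A}
Let $T$ be a positive plurisubharmonic $(p,p)$-current near $\overline B$ which is thin at each point of $\partial B$. Assume that $d\omega=0$ near the compact set $Z\cap B$. Then the following assertions hold over a neighborhood $V_0$ of $\overline B$ in $V$.
\begin{enumerate}
\item The masses of $T_\lambda$ are locally bounded on $\pi^{-1}(V_0)$ as $\lambda\to\infty$. So tangent currents exist. They do not depend on $\tau$.
\item Every tangent current $T_\infty$ is positive, plurisubharmonic and $V$-conic. Outside $V$ it is the pull-back of a current on $\P(\E)$. The current $\ddc T_\infty$ is the pull-back of a positive closed current on $V_0$, so it vanishes if $p\ge l$. If $T$ is pluriharmonic or closed, then so is $T_\infty$.
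\item There is a positive Radon measure $\sigma_T$ on $V_0\setminus Z$, independent of $\tau$ and $h$, such that for all test functions $\chi$ on $V_0\setminus Z$,
\[
\int\chi\,d\sigma_T=\lim_{r\to0}\frac1{r^{2(q-\lowm)}}\int_{\Tube(V_0,r)}\chi\,\tau_*T\wedge\omega^{\lowm}\wedge\beta^{q-\lowm}.
\]
If $p\le l$, then over $V_0\setminus Z$ the whole family $T_\lambda$ converges to the pull-back of a positive plurisubharmonic current on $V_0\setminus Z$.
\item For $\lowm<j\le\upm$ the number $\nu_j(T,B)$ exists, is finite and is totally intrinsic. The same holds for $j=\lowm$ if $\sigma_T(\partial B)=0$.
\item For the same indices $j$, $\kappa_j(T,B,r)$ exists for small $r$ and tends to $\nu_j(T,B)$ as $r\to0$.
\end{enumerate}
\end{theorem}

The condition $\sigma_T(\partial B)=0$ cannot be omitted, see Remark \ref{R:final}.

We now turn to the optimality of the boundary hypothesis. A \emph{gauge} is a nonincreasing function $G:[1,\infty)\to(0,\infty)$ with $e^{-s}=O(G(s))$. This lower bound is harmless, since adding $e^{-s}$ to $G$ does not affect the convergence of the integrals below. We say that $T$ satisfies $(\mathrm M_G)$ at $x\in V$ if, for an adapted chart and a neighborhood $W$ of $x$,
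\[
\|T\|\big(\{\|z\|<r,\ w\in W\}\big)=O\big(r^{2\min(n,q)-2}\,G(|\log r|)\big)\qquad\text{as }r\to0.
\]

\begin{theorem}[Optimal boundary conditions]\label{T:B}
Fix $1\le l,p\le k-1$ and a gauge $G$. The following assertions are equivalent.
\begin{enumerate}
\item[(i)] $\displaystyle\int_1^\infty\sqrt{G(s)/s}\,ds<\infty$.
\item[(ii)] Every positive plurisubharmonic $(p,p)$-current is thin wherever it satisfies $(\mathrm M_G)$.
\item[(iii)] For all $X,V,B$ with $V$ K\"ahler, every positive pluriharmonic $(p,p)$-current satisfying $(\mathrm M_G)$ on $\partial B$ has a tangent current along $B$.
\end{enumerate}
If (ii) and (iii) are restricted to positive closed currents, each of them is equivalent to
\[
\int_1^\infty G(s)\,ds<\infty.
\]
In both cases, when the integral diverges, there is a counterexample on $\D^k$ which satisfies $(\mathrm M_G)$ at every point of $V=\{z=0\}$ and has $\mu_{\lowm}(B,r)\to\infty$ for every $B\ni0$.
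\end{theorem}

For instance, $G(s)=s^{-1}(1+\log s)^{-a}$ is allowed for closed currents exactly when $a>1$. It is allowed for pluriharmonic or plurisubharmonic currents exactly when $a>2$.

\begin{theorem}[Arbitrary currents]\label{T:C}
Let $T$ be any positive plurisubharmonic $(p,p)$-current near $\overline B$, and let $\omega$ be any Hermitian form.
\begin{enumerate}
\item For $\lowm\le j\le\upm$ we have $\nu_j(T,B,r)=O(|\log r|^{\upm-j})$.
\item If $\partial B$ has Lebesgue measure zero, then $\nu_{\upm}(T,B)$ exists, is nonnegative and is totally intrinsic. If $q\le l$, it is the mass of $T\wedge\omega^q$ on $B$. If $l<q$, it equals $\int_Bf\omega^l$, where $f$ is a plurisubharmonic function given in every adapted chart by Theorem \ref{T:AB}.
\item The bound in (1) is optimal. For each $j$ and each positive function $\varepsilon(r)$ tending to $0$ with $r$, there is a positive closed $(p,p)$-current on $\D^k$ such that, for $B=(\frac12\D)^l$,
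\[
\limsup_{r\to0}\frac{\mu_j(B,r)}{\varepsilon(r)|\log r|^{\upm-j}}=\infty.
\]
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:main}
Let $T$ be a positive plurisubharmonic $(p,p)$-current on $X$.
\begin{enumerate}
\item Suppose that $\omega$ is K\"ahler, $\partial B$ has Lebesgue measure zero and $T$ has bounded coefficients near $\partial B$. Then Theorem \ref{T:A} applies and $\sigma_T(\partial B)=0$. This covers the setting of Theorem \ref{T:N}.
\item Let $F:X\to Y$ be a holomorphic submersion with $\dim Y=n$. For $a$ outside a set of Hausdorff dimension at most $2\min(n,q)-2$, the current $T$ is thin at every point of $V=F^{-1}(a)$. Theorem \ref{T:A} then applies to every $B\Subset V$ and every Hermitian form $\omega$.
\end{enumerate}
\end{corollary}

\subsection{Organization of the article}
Section \ref{S:prep} contains preparatory material. In Section \ref{S:LJ} we prove a differential Lelong--Jensen formula in which a smooth weight replaces the boundary of $B$. It gives a logarithmic bound for the dilates of any $T$. This bound makes every error caused by a change of chart or of admissible map integrable, which is why no approximation is needed. In Section \ref{S:finite} we obtain a necessary and sufficient condition at the boundary for the convergence of the mass indicators, and we check it for thin currents. Section \ref{S:conic} describes the tangent currents, Section \ref{S:ex} constructs the counterexamples, and Section \ref{S:proofs} concludes the proofs.

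We borrow from \cite{N1} the strategy of using Lelong--Jensen formulas on $\E$, the form $\hat\alpha$ and the representative current $T^\#$. Convex regularizations of $\log\varphi$ and the comparison of admissible maps after dilation are standard in this theory, see \cite{DS,Vu,Ahn}. The proof of conicity refines the arguments of \cite{BDM,N1}. Conditions (a) and (b) resemble the Dini conditions used for uniqueness in \cite{BDM,NT}.

\section{Preparatory results}\label{S:prep}

\subsection{Positive currents}
We only test positive currents against strongly positive forms, such as products of positive $(1,1)$-forms. Inequalities between positive $(1,1)$-forms can therefore be multiplied. If $R=i^{p^2}\sum R_{I,J}\,dx_I\wedge d\bar x_J$ is positive, then by \cite[III.1.14]{De}
\[
\lambda_I\lambda_J|R_{I,J}|\le2^{k}\sum_{I\cap J\subset M\subset I\cup J}\lambda_M^2R_{M,M},\qquad\lambda_I:=\prod_{i\in I}\lambda_i,
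\]
for all $\lambda_i>0$. Letting some of the $\lambda_i$ tend to $\infty$ or to $0$, we get the following facts.

\begin{lemma}\label{L:coef}
Let $R$ be a positive current in coordinates $x=(x',x'')$.
\begin{enumerate}
\item If all diagonal coefficients of $R$ involving some $dx'_i$ vanish, then $R$ involves no $dx'_i$ and no $d\bar x'_i$.
\item If $R\wedge\ddc\|x'\|^2=0$, then $R\wedge dx'_i=R\wedge d\bar x'_i=0$ for all $i$.
\end{enumerate}
\end{lemma}

\subsection{Admissible maps}\label{SS:adm}
An adapted chart trivializes $\E$. The identity in these coordinates is a holomorphic map $\tau_1$ from the chart to $\E$. Put $T_{\lambda,1}:=(A_\lambda)_*(\tau_1)_*T$. Its mass on $\{\|z\|<1,\ w\in W\}$ is comparable to $\sum_j\mu_j(W,1/|\lambda|)$.

An \emph{admissible map} \cite{DS,N1} is a $\Cc^1$ diffeomorphism $\tau$ from an open subset of $X$ onto an open subset of $\E$, equal to the identity on $V$, such that in adapted charts
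\[
\tau=\big(z+O(\|z\|^2),\ w+O(\|z\|)\big),\qquad d\tau=\big(dz+\widetilde O(\|z\|^2),\ dw+\widetilde O(\|z\|)\big).
\]
Here $\widetilde O(\|z\|^i)$ is a $1$-form whose coefficients are $O(\|z\|^{i-1})$ for $dz,d\bar z$ and $O(\|z\|^i)$ for $dw,d\bar w$. Such maps exist near every compact subset of $V$ \cite[Lemma 4.2]{DS}. We only use the following immediate consequence of the definition:
\begin{equation}\label{e:adm}
\Gamma_\lambda:=A_\lambda\circ\tau\circ\tau_1^{-1}\circ A_\lambda^{-1}=\mathrm{id}+O(|\lambda|^{-1})\quad\text{in $\Cc^1$-norm on compact sets.}
\end{equation}
This applies in particular when $\tau$ comes from a second adapted chart.

\subsection{The forms $\hat\alpha$ and $\Theta_s$}
We work over a relatively compact part of $V$. The form $\alpha$ comes from a form on $\P(\E)$ which is strictly positive on the fibers. Fix $c\ge1$ such that $\hat\alpha:=\alpha+c\omega$ comes from a Hermitian form on $\P(\E)$ and $\hat\alpha\ge\omega$. In an adapted chart, $\hat\alpha$ is comparable to $\omega_w+\alpha_z$. Since $\alpha_z^n=0$ outside $V$,
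\begin{equation}\label{e:hat}
\hat\alpha^q\lesssim\omega^{\lowm}\wedge\hat\alpha^{q-\lowm}.
\end{equation}
Put $\gamma:=d\log\varphi\wedge\dc\log\varphi\ge0$. Outside $V$ we have
\begin{equation}\label{e:F}
\ddc F(\log\varphi)=F'(\log\varphi)\,\alpha+F''(\log\varphi)\,\gamma.
\end{equation}

Fix a smooth convex function $g$ on $\R$ such that $g(t)=t$ for $t\ge0$, $g''(t)>0$ for $t<0$, and $g$ is an affine function of $e^t$ for $t\le-1$. Then $0<g'\le1$ and $g''(t)\lesssim e^t$. For $s\in\R$ set
\[
t_s:=\log\varphi+2s,\qquad\Theta_s:=\ddc g(t_s)+c\omega,\qquad v_s:=2-2g'(t_s).
\]
Both $\Theta_s$ and $v_s$ are smooth across $V$. They are the pull-backs of $\Theta_0$ and $v_0$ by $A_\lambda$ for $|\lambda|=e^s$, and
\begin{equation}\label{e:der}
\partial_s\Theta_s=-\ddc v_s.
\end{equation}
Outside $V$, we have by \eqref{e:F}
\[
\Theta_s=\Theta'_s+g''(t_s)\gamma,\qquad\text{where}\quad\Theta'_s:=g'(t_s)\hat\alpha+(1-g'(t_s))c\omega.
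\]
Hence $\Theta_s=\hat\alpha$ and $v_s=0$ on $\{\|y\|\ge e^{-s}\}$, while $\Theta_s$ and $v_s$ are strictly positive on $\{\|y\|<e^{-s}\}$. Since $g'$ is increasing,
\begin{equation}\label{e:Theta}
\omega\le\Theta'_s\le\Theta_s,\qquad\Theta'_s\le c\hat\alpha,\qquad\Theta'_s\le(1+c)\Theta_{s'}\quad\text{for }s\le s'.
\end{equation}

\section{A Lelong--Jensen formula with weights}\label{S:LJ}

\subsection{The formula and the boundary flux}
A \emph{weight} is a pair $(\chi,\omega)$, where $\chi\ge0$ is a smooth function with compact support in $V$ and $\omega$ is a K\"ahler form near $\supp\chi$. Let $R$ be a positive $(p,p)$-current near the closure of $\Tube(\supp\chi,e^{-s_0})$, with $s_0\ge1$. For $\lowm\le j\le\upm$ we always write $m:=q-j$. For $s\ge s_0$ define the nonnegative mass indicators
\[
\Nc_j(s):=\int_{\|y\|<e^{-s}}\chi R\wedge\omega^j\wedge\Theta_s^m,\qquad
\Kc_j(s):=\int_{e^{-s}\le\|y\|<e^{-s_0}}\chi R\wedge\omega^j\wedge\hat\alpha^m,
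\]
and $\Mc_j:=\Nc_j+\Kc_j$. With the closed positive form $\Psi_s:=m\,\omega^j\wedge\Theta_s^{m-1}$, which is $0$ if $m=0$, define the \emph{flux}
\[
\Fc_j(s):=\big\langle R,\ (2\,d\chi\wedge\dc v_s+v_s\,\ddc\chi)\wedge\Psi_s\big\rangle.
\]
It only depends on the restriction of $R$ to $\pi^{-1}(\supp d\chi)$.

\begin{lemma}\label{L:LJ}
We have $\Mc_j'(s)=\Fc_j(s)-\langle\ddc R,\chi v_s\Psi_s\rangle$.
\end{lemma}
\begin{proof}
$\Mc_j(s)$ is the integral of $\chi R\wedge\omega^j\wedge\Theta_s^m$ over the fixed set $\{\|y\|<e^{-s_0}\}$. By \eqref{e:der}, $\Mc_j'(s)=-\langle R,\chi\,\ddc v_s\wedge\Psi_s\rangle$. Expand $\ddc(\chi v_s\Psi_s)$, and note that $d\chi\wedge\dc v_s$ and $dv_s\wedge\dc\chi$ have the same $(1,1)$-part.
\end{proof}

\begin{lemma}\label{L:flux}
Let $R=\theta R_1$, where $R_1$ is positive and $\theta\ge0$ is a smooth function on $V$. Put $L:=\supp\theta\cap\supp d\chi$ and, for $m\ge1$,
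\begin{align*}
\Pc_j(s)&:=\int_{\Tube(L,e^{-s})}R_1\wedge\omega^{j+1}\wedge\Theta_s^{m-1},\\
\Qc_j(s)&:=\int_{\Tube(L,e^{-s})\setminus V}g''(t_s)\,R_1\wedge\omega^{j+1}\wedge(\Theta'_s)^{m-1}.
\end{align*}
Then $\Qc_j\lesssim\Pc_j$ and $|\Fc_j|\lesssim\Pc_j+\sqrt{\Qc_j\Nc_j}$, with constants independent of $s$. If $R_1$ is closed near $L$, then $|\Fc_j|\lesssim\Pc_j$ for large $s$. In all cases $\Fc_{\upm}=0$.
\end{lemma}
\begin{proof}
The first inequality follows from \eqref{e:Theta}. The term $v_s\ddc\chi$ contributes $O(\Pc_j)$ to the flux.

In the other term, $\dc v_s$ vanishes on $V$ and equals $-2g''(t_s)\dc\log\varphi$ elsewhere. As $\gamma\wedge\dc\log\varphi=0$, we may replace $\Theta_s$ by $\Theta'_s$. The current $R':=g''(t_s)R\wedge\omega^j\wedge(\Theta'_s)^{m-1}$ is positive of bidimension $(1,1)$ outside $V$, and $d\chi=0$ where $\chi=0$. By the Cauchy--Schwarz inequality,
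\[
\Big|\int R'\wedge d\chi\wedge\dc\log\varphi\Big|^2\le\Big(\int_{\chi>0}R'\wedge\frac{d\chi\wedge\dc\chi}\chi\Big)\Big(\int\chi R'\wedge\gamma\Big).
\]
A nonnegative test function satisfies $|d\chi|^2\lesssim\chi$, so the first factor is $O(\Qc_j)$. The second is at most $\Nc_j$.

If $R_1$ is closed, Stokes' formula gives
\[
\langle R_1,\theta\,dv_s\wedge\dc\chi\wedge\Psi_s\rangle=-\langle R_1,v_s\,d(\theta\,\dc\chi)\wedge\Psi_s\rangle=O(\Pc_j).
\]
Finally, if $j=\upm$, then $m=0$ or $\omega^{j+1}=0$.
\end{proof}

\subsection{Logarithmic growth and admissible estimates}
From now on $T$ is a positive plurisubharmonic $(p,p)$-current.

\begin{proposition}\label{P:growth}
In every adapted chart, $\mu_j(W,r)=O(|\log r|^{\upm-j})$.
\end{proposition}
\begin{proof}
Take $R=(\tau_1)_*T$, $\omega=\omega_w$ and $h$ Euclidean. Since $\Theta_0$ is strictly positive on $\{\|z\|<1\}$, it suffices to prove $\Mc_j(s)=O(s^{\upm-j})$ for every $\chi$. By Lemma \ref{L:LJ}, $\Mc_j'\le\Fc_j$. This settles the case $j=\upm$, and we argue by descending induction.

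Let $\widetilde\Mc_{j+1}$ be the indicator of a function $\tilde\chi$ which is $\ge1$ on $\supp\chi$. Then $\Pc_j\le\widetilde\Mc_{j+1}$. By \eqref{e:Theta} and $\int_\R g''(t_s)\,ds=1/2$, we also have $\int_{s_0}^{s'}\Qc_j(s)\,ds\lesssim\widetilde\Mc_{j+1}(s')$. Let $M$ be the maximum of $\Mc_j$ on $[s_0,s']$. By Lemma \ref{L:flux}, the Cauchy--Schwarz inequality and the induction hypothesis,
\[
M\lesssim1+\int_{s_0}^{s'}\Pc_j+\sqrt M\Big(s'\int_{s_0}^{s'}\Qc_j\Big)^{1/2}\lesssim(s')^{\upm-j}+\sqrt M\,(s')^{(\upm-j)/2}.
\]
Hence $M\lesssim(s')^{\upm-j}$.
\end{proof}

\begin{lemma}\label{L:comp}
Let $\tau$ be admissible and let $\tau_1$ come from an adapted chart. Over the common part of their domains in $V$, the following holds for each smooth $2q$-form $\Phi$.
\begin{enumerate}
\item On compact sets, the measure $T_\lambda\wedge\Phi-(\Gamma_\lambda)_*(T_{\lambda,1}\wedge\Phi)$ has total variation $O(|\lambda|^{-1/2})$. If $\Phi$ has compact support, then $\langle T_\lambda-T_{\lambda,1},\Phi\rangle=O(|\lambda|^{-1/2})$.
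\item Let $\Phi$ be a product of positive $(1,1)$-forms, and suppose that $T_{\lambda,1}\wedge\Phi\to\rho$ along a sequence. Then $\int_\Omega\theta\,T_\lambda\wedge\Phi\to\int_\Omega\theta\,d\rho$ along this sequence, for $\theta$ continuous and $\Omega$ a relatively compact Borel set with $\rho(\partial\Omega)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $T_\lambda\wedge\Phi=(\Gamma_\lambda)_*(T_{\lambda,1}\wedge\Gamma_\lambda^*\Phi)$. On compact sets, $\Gamma_\lambda^*\Phi-\Phi=O(|\lambda|^{-1})$ by \eqref{e:adm}, and $T_{\lambda,1}$ has mass $O((\log|\lambda|)^l)$ by Proposition \ref{P:growth}. This gives (1). In (2), the positive measures $(\Gamma_\lambda)_*(T_{\lambda,1}\wedge\Phi)$ also tend weakly to $\rho$, so the assertion follows from (1).
\end{proof}

\section{Finiteness of the mass indicators}\label{S:finite}

\subsection{An exact criterion at the boundary}
Fix a weight $(\chi,\omega)$. Choose finitely many adapted charts $\tau_\iota$ and test functions $\theta_\iota\ge0$ on $V$, supported in these charts, with $\sum\theta_\iota=1$ near $\supp\chi$. Consider the positive currents
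\[
T^\#:=\sum\theta_\iota\,(\tau_\iota)_*T,\qquad(\ddc T)^\#:=\sum\theta_\iota\,(\tau_\iota)_*(\ddc T).
\]
A subscript $\lambda$ denotes the image under $A_\lambda$. By Lemma \ref{L:comp}, the currents $T^\#_\lambda$, $T_{\lambda,\iota}$ and $T_\lambda$ agree up to $O(|\lambda|^{-1/2})$ on any fixed test form supported over $\supp\chi$ and in their common domain. So for a test form $\Phi$ supported over $\supp\chi$,
\[
\langle(\ddc T)^\#_\lambda,\Phi\rangle=\sum_\iota\langle T_{\lambda,\iota},\ddc(\theta_\iota\Phi)\rangle=\langle T^\#_\lambda,\ddc\Phi\rangle+O(|\lambda|^{-1/2}).
\]
Take $\Phi=\chi v_0\Psi_0$ and $\lambda=e^s$. Apply Lemma \ref{L:LJ} to $R=T^\#$ and integrate. With $\Lc_j(s):=\langle(\ddc T)^\#,\chi v_s\Psi_s\rangle\ge0$, we obtain
\begin{equation}\label{e:LJ}
\Nc_j(s)+\Kc_j(s)+\int_{s_0}^s\Lc_j=\int_{s_0}^s\Fc_j+\mathrm{const}+O(e^{-s/2}).
\end{equation}
The three terms on the left are nonnegative, and the last two are nondecreasing. This proves the following criterion.

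\begin{proposition}\label{P:criterion}
The integral $\int_{s_0}^s\Fc_j$ has a finite limit as $s\to\infty$ if and only if $\Nc_j$ has a finite limit, $\Kc_j$ is bounded and $\Lc_j$ is integrable.
\end{proposition}

We call the weight \emph{regular} if this holds for all $\lowm\le j\le\upm$. Regularity only depends on $T$ near $\supp d\chi$. It does not depend on the charts, because changing them alters $\Fc_j$ by $O(e^{-s/2})$.

\subsection{Thin currents}

\begin{proposition}\label{P:thin}
If $T$ is thin at every point of $\supp d\chi$, then $(\chi,\omega)$ is regular for every $h$.
\end{proposition}
\begin{proof}
Choose the charts so that each $\theta_\iota$ whose support meets $\supp d\chi$ is supported in a set $W$ as in Definition \ref{D:thin}. For $j<\upm$, apply Lemma \ref{L:flux} to $\theta_\iota(\tau_\iota)_*T$. On $\Tube(L,e^{-s})$ we have $\|z\|<Ce^{-s}$ for a constant $C$, and
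\[
\Theta_s\lesssim\omega_w+e^{2s}\omega_z,\qquad\Theta'_s\lesssim\omega_w+\alpha_z,\qquad g''(t_s)\lesssim e^{2s}\|z\|^2.
\]
Cutting the tube into dyadic shells, we get
\[
\Pc_j(s)\lesssim\sum_{j'>j}\mu_{j'}(W,Ce^{-s}),\qquad
\sqrt{\Qc_j(s)}\lesssim\sum_{j'>j}\sum_{i\ge0}2^{-i}\sqrt{\varkappa_{j'}(W,2^{-i}Ce^{-s})}.
\]
The first function is integrable by (a). The second is integrable by (b), and it is not needed where $T$ is closed. Summing over $\iota$ gives $|\Fc_j|\le\delta\cdot(1+\Mc_j)$ for an integrable function $\delta(s)$. By \eqref{e:LJ} and Gronwall's lemma, $\Mc_j$ is bounded. Hence $\Fc_j$ is integrable.
\end{proof}

\begin{proposition}\label{P:gauge}
Let $T$ satisfy $(\mathrm M_G)$ at $x$. Then $T$ is thin at $x$ if $\int_1^\infty\sqrt{G(s)/s}\,ds<\infty$, or if $T$ is closed and $\int_1^\infty G<\infty$.
\end{proposition}
\begin{proof}
Put $G_i:=G(2^i)$. The two conditions read $\sum\sqrt{2^iG_i}<\infty$ and $\sum2^iG_i<\infty$, so the first implies the second. By $(\mathrm M_G)$,
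\[
\mu_{\lowm+1}(W,e^{-s})\lesssim G(s),\qquad\mu_j(W,e^{-s})\lesssim e^{-2s}\quad\text{for }j\ge\lowm+2.
\]
This gives (a) for all $j>\lowm$, and (b) for $j\ge\lowm+2$.

It remains to prove (b) for $j=\lowm+1$ under the first condition. Work in the chart as in Proposition \ref{P:growth}, with $\chi$ supported in $W$ and equal to $1$ on a neighborhood $W'$ of $x$. Then $\Nc_j\lesssim G$ and $\Pc_j\lesssim e^{-2s}$, so $|\Fc_j|\lesssim e^{-s}$. From $\Mc_j'\le\Fc_j$ we deduce, for $s'>s$,
\[
\Kc_j(s')-\Kc_j(s)\le\Nc_j(s)+O(e^{-s})\lesssim G(s).
\]
Since $\varkappa_j(W',e^{-t})\le\Kc_j(t+\log2)-\Kc_j(t)$, it follows that $\int_s^\infty\varkappa_j(W',e^{-t})\,dt\lesssim G(s)$. By the Cauchy--Schwarz inequality,
\[
\int_{2^i}^{2^{i+1}}\sqrt{\varkappa_j(W',e^{-t})}\,dt\lesssim\sqrt{2^iG_i},
\]
and the right side is summable.
\end{proof}

\section{Existence and $V$-conicity of tangent currents}\label{S:conic}

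In this section $V_0\subset V$ is an open set covered by the sets $\{\chi>0\}$ of regular weights.

\subsection{Structure of the tangent currents}

\begin{proposition}\label{P:structure}
Assertions (1) and (2) of Theorem \ref{T:A} hold over $V_0$.
\end{proposition}
\begin{proof}
The assertions are local on $V_0$. So we fix a regular weight and work over $\{\chi>0\}$.

\smallskip\noindent\textbf{Step 1:} \emph{Existence.}
The $\Nc_j$ are bounded and $\Theta_0$ is strictly positive on $\{\|y\|<1\}$. Hence the $T^\#_\lambda$ have locally bounded mass on $\{\|y\|<1\}$. Replacing $\lambda$ by a fixed multiple, we get the same on every tube. By Lemma \ref{L:comp}, the positive currents $T_{\lambda,\iota}$ have locally bounded mass, and by \eqref{e:adm} so do the $T_\lambda$. All these families have the same limits.

Let $S$ be the limit along a sequence $(\lambda_N)$. As the $\tau_\iota$ are holomorphic, $S$ is positive and plurisubharmonic, and it is pluriharmonic or closed if $T$ is. For $a\in\C^*$, the current $(A_a)_*S$ is the limit along $(a\lambda_N)$. Therefore
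\begin{equation}\label{e:bdd}
\text{the currents $(A_a)_*S$, $a\in\C^*$, have locally uniformly bounded mass.}
\end{equation}

\smallskip\noindent\textbf{Step 2:} \emph{Conicity.}
Since $\Kc_{\lowm}$ is bounded, \eqref{e:hat} gives
\begin{equation}\label{e:finite}
\int_{0<\|y\|<e^{-s_0}}\chi\,T^\#\wedge\hat\alpha^q<\infty.
\end{equation}
As $\hat\alpha$ is invariant under dilations, $S\wedge\hat\alpha^q=0$ outside $V$. Use coordinates $(x,\zeta)$ on $\E\setminus V$, where $x$ is a chart of $\P(\E)$, $\zeta\in\C^*$ and $A_a(x,\zeta)=(x,a\zeta)$. By Lemma \ref{L:coef}(1), $S$ involves neither $d\zeta$ nor $d\bar\zeta$. In particular, its product with any form of degree $>2q-2$ in $x$ is zero.

Let $\psi(x)$ be a strongly positive test form of bidegree $(q-1,q-1)$. Let $H\ge0$ be the distribution on $\C^*$ obtained by integrating $S\wedge\psi$ in $x$. For a test function $\eta(\zeta)\ge0$,
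\[
\langle H,\ddc\eta\rangle=\langle S,\ddc(\eta\psi)\rangle\ge0.
\]
So $H$ is subharmonic. By \eqref{e:bdd}, its averages on the annuli $\{\rho/2<|\zeta|<2\rho\}$ are bounded uniformly in $\rho>0$. By the submean inequality $H$ is bounded on $\C^*$, hence constant. The forms $\psi$ span all test forms of their bidegree. Thus, outside $V$, $S$ is the pull-back of a positive current $\widehat S$ on $\P(\E)$.

In an adapted chart, \eqref{e:bdd} shows that $S\wedge\omega_z$ has mass $O(r^2)$ on $\{\|z\|<r\}$, locally in $w$. By Lemma \ref{L:coef}(2),
\begin{equation}\label{e:onV}
\ind_VS\wedge dz_i=\ind_VS\wedge d\bar z_i=0.
\end{equation}
So $\langle\ind_VS,\Phi\rangle$ only depends on the pull-back of $\Phi$ to $V$. Hence $\ind_VS$ is $V$-conic as well.

\smallskip\noindent\textbf{Step 3:} \emph{The current $\ddc S$.}
Take $j=\lowm$. We have $(\ddc T)^\#_{\lambda_N}\to\ddc S$ and
\[
\Lc_j(\log|\lambda_N|+s)=\langle(\ddc T)^\#_{\lambda_N},\chi v_s\Psi_s\rangle.
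\]
As $\Lc_j$ is integrable, the left side tends to $0$ in $L^1_{\rm loc}(ds)$. By positivity and Fatou's lemma, $\chi v_s\,\ddc S\wedge\Psi_s=0$ for almost every $s\in\R$. Hence $\ddc S\wedge\omega^{\lowm}=0$.

If $p\ge l$, this says that $\ddc S=0$. If $p<l$, it says that the diagonal coefficients of $\ddc S$ involving some $dz_i$ vanish. By Lemma \ref{L:coef}(1), $\ddc S$ then involves only $dw$ and $d\bar w$. Being closed, it has coefficients independent of $z$.
\end{proof}

\subsection{Lelong numbers with weights}
Let $S$ be a tangent current and let $\psi$ be a $(j,j)$-form with bounded Borel coefficients and compact support in $V_0$. Put
\[
I_j(S,\psi):=\int_{\|y\|<1}S\wedge\psi\wedge\beta^m.
\]
For $m=0$ this is $\int_VS\wedge\psi$, by Step 2. Let $m\ge1$, and let $F(\log\varphi)$ be a smooth function of $\varphi\ge0$. Then
\begin{equation}\label{e:fiber}
\int_{\|y\|<\rho}S\wedge\psi\wedge(\ddc F(\log\varphi))^m=2F'(2\log\rho)^m\int_{\P(\E)}\widehat S\wedge\psi\wedge\alpha^{m-1}=F'(2\log\rho)^mI_j(S,\psi).
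\end{equation}
Indeed, $V$ does not contribute, by \eqref{e:onV}. Outside $V$, the integrand is $(F'^m)'\,\gamma\wedge S\wedge\psi\wedge\alpha^{m-1}$ by \eqref{e:F} and Step 2. Integrating in $\zeta$ gives the first equality. The choice $F=\exp$, $\rho=1$ then gives the second. Note also that $S$ has no mass on $\{\|y\|=\rho\}$.

\begin{proposition}\label{P:intrinsic}
\begin{enumerate}
\item Over $V_0\setminus Z$ we have $S\wedge\omega^{\lowm+1}=0$.
\item Let $(\chi,\omega)$ be a weight with $\supp\chi\subset V_0$ and $\supp d\chi\cap Z=\varnothing$. Then for $\lowm\le j\le\upm$ the number $I_j(S,\chi\omega^j)$ depends neither on $S$ nor on $h$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $r^{2m}\mu_j(W,r)$ is nondecreasing, $\mu_j(W,r)\lesssim\int_r^{2r}\mu_j(W,t)\,dt/t$. By (a) this tends to $0$ for $j>\lowm$, which gives (1).

The weight in (2) is regular by Proposition \ref{P:thin}. Expanding $\Theta_0^m$ and using \eqref{e:fiber} with $F=g$, we find
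\[
\lim_{s\to\infty}\Nc_j(s)=\int_{\|y\|<1}\chi S\wedge\omega^j\wedge\Theta_0^m=\sum_{i=0}^{\upm-j}\binom mi c^i\,I_{j+i}(S,\chi\omega^{j+i}).
\]
The left side does not depend on $S$. By descending induction on $j$, neither does $I_j(S,\chi\omega^j)$.

The currents $S$ and $\widehat S$ do not depend on $h$. So independence of $h$ is clear for $m\le1$. For $m\ge2$, changing $h$ changes $\alpha^{m-1}$ by $\ddc\Phi$ for a smooth form $\Phi$ on $\P(\E)$. By Step 3, $\widehat S\wedge\omega^j$ is pluriharmonic. By (1) and Lemma \ref{L:coef}(2), its products with $d\chi$, $\dc\chi$ and $\ddc\chi$ vanish. Hence
\[
\langle\widehat S\wedge\omega^j,\chi\,\ddc\Phi\rangle=\langle\widehat S\wedge\omega^j,\ddc(\chi\Phi)\rangle=0,
\]
and we conclude by \eqref{e:fiber}.
\end{proof}

\section{Currents without tangent currents}\label{S:ex}

\begin{proposition}\label{P:ex}
Let $G$ be a gauge with $\int_1^\infty G=\infty$ (resp.\ $\int_1^\infty\sqrt{G(s)/s}\,ds=\infty$). There are a positive closed (resp.\ positive pluriharmonic) $(1,1)$-current $T_0$ on $\D^2$ and a nondecreasing function $b\ge0$, with $b(s)\to\infty$ and $b(s)=O(s)$ as $s\to\infty$, such that
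\begin{equation}\label{e:ex}
\int_{|z|<e^{-s}}T_0\wedge\omega_w\lesssim G(s)\qquad\text{and}\qquad T_0\wedge\omega_z\approx b(-\log|z|)\,\omega_z\wedge\omega_w.
\end{equation}
\end{proposition}
\begin{proof}
\textbf{The closed case.} The function $H(s):=1+\int_0^sG(\max(1,t))\,dt$ is concave and increasing. So $-H(-\log|z|)$ is subharmonic on $\D$. On the negative quadrant, $(x_1,x_2)\mapsto-\sqrt{x_1x_2}$ is convex and increasing in each variable. Hence
\[
u(z,w):=-b(-\log|z|)\sqrt{2-|w|^2},\qquad b:=\sqrt H,
\]
is plurisubharmonic. Take $T_0:=\ddc u$. The mass of $\ddc(-b(-\log|z|))$ on $\{|z|<e^{-s}\}$ is the right derivative $b'(s)\le G(s)$. The form $\ddc(-\sqrt{2-|w|^2})$ is comparable to $\omega_w$. This gives \eqref{e:ex}.

\smallskip\noindent\textbf{The pluriharmonic case.} We may assume that $G\to0$, since otherwise we can replace $G$ by $1/s$. Put $G_i:=G(2^i)$. From $\sqrt{G_i}\le\sum_{i'\ge i}\sqrt{G_{i'}-G_{i'+1}}$ and $\sum2^{i/2}\sqrt{G_i}=\infty$ we deduce
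\begin{equation}\label{e:div}
\sum_i2^{i/2}\sqrt{G_i-G_{i+1}}=\infty.
\end{equation}
Fix a nonzero smooth function $\eta\ge0$ with support in $(1,2)$. Define $\xi$ by $\xi(0)=0$ and
\[
\xi'(s):=\sum_{i\ge0}2^{-i/2}\sqrt{G_{i+1}-G_{i+2}}\;\eta(2^{-i}s).
\]
For $2^i\le s<2^{i+1}$ we have $\int_s^\infty\xi'^2\lesssim G_{i+1}\le G(s)$. By \eqref{e:div}, $\xi(s)\to\infty$. By the Cauchy--Schwarz inequality, $\xi(s)^2=O(s)$. We take $b:=\xi^2$.

The function $u(z):=\xi(-\log|z|)$ belongs to the Sobolev space $W^{1,2}(\D)$. Define the positive current with integrable coefficients
\[
T_0:=i(\partial u+u\bar w\,dw)\wedge\overline{(\partial u+u\bar w\,dw)}+(1-|w|^2)\,u^2\,i\,dw\wedge d\bar w.
\]
Expanding and using $\partial(u^2)=2u\,\partial u$, we get, as currents on the whole of $\D^2$,
\[
T_0=i\partial u\wedge\overline\partial u+\partial\Lambda+\overline{\partial\Lambda},\qquad\Lambda:=\tfrac i2\,u^2\,w\,d\bar w.
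\]
The first term is the pull-back of a measure on the $z$-disc, so it is closed. Hence $\ddc T_0=0$. The diagonal coefficients of $T_0$ are $|\partial u/\partial z|^2$ and $u^2$. The integral of the first over $\{|z|<e^{-s}\}$ is a constant times $\int_s^\infty\xi'^2$. This gives \eqref{e:ex}.
\end{proof}

\section{Proof of the main general theorems and concluding remarks}\label{S:proofs}

\begin{proof}[Proof of Theorem \ref{T:A}]
Choose a small neighborhood $V_0$ of $\overline B$ with $Z\cap V_0\subset B$. Choose a test function $\chi_0\ge0$ on $B$, equal to $1$ near $Z\cap B$, such that $\omega$ is closed near its support. By Proposition \ref{P:thin}, $(\chi_0,\omega)$ is regular, and so is every weight supported in $V_0\setminus Z$. Each point of $V_0\setminus Z$ lies in $\{\chi>0\}$ for such a weight $(\chi,\omega_w)$. Thus Section \ref{S:conic} applies to $V_0$, and assertions (1) and (2) follow from Proposition \ref{P:structure}. Below, $S$ is any tangent current.

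\smallskip\noindent\textbf{Assertion (3).}
In a chart, the $\lowm$-th powers of the constant K\"ahler forms span the constant $(\lowm,\lowm)$-forms. So every test form $\psi$ of this bidegree on $V_0\setminus Z$ is a linear combination of forms to which Proposition \ref{P:intrinsic}(2) applies. Hence $I_{\lowm}(S,\psi)$ is independent of $S$ and $h$. Define $\int\chi\,d\sigma_T:=I_{\lowm}(S,\chi\omega^{\lowm})$.

For large $c'$, the form $\beta+c'\omega$ is Hermitian on $\{\|y\|\le1\}$. By Proposition \ref{P:intrinsic}(1), $\sigma_T$ is the image under $\pi$ of the trace measure
\begin{equation}\label{e:sigma}
\ind_{\{\|y\|<1\}}\,S\wedge\omega^{\lowm}\wedge(\beta+c'\omega)^{q-\lowm}.
\end{equation}
So it is a positive measure. The limit formula follows from assertion (1) and Lemma \ref{L:comp}(2). Here and below we apply that lemma with a partition of unity, after writing $\beta$ or $\alpha_1$ as a difference of positive forms.

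Suppose that $p\le l$, and work in an adapted chart over $V_0\setminus Z$. Since $S\wedge\omega_w^{l-p+1}=0$, the current $S$ involves only $dw$ and $d\bar w$, by Lemma \ref{L:coef}(1). Let $\psi(w)$ be a strongly positive test form of bidegree $(l-p,l-p)$, and let $H(z)\ge0$ be the integral of $S\wedge\psi$ in $w$. As $\ddc S\wedge\psi=0$, we have $\langle H,\ddc\eta\wedge\omega_z^{n-1}\rangle=0$ for all test functions $\eta(z)$. So $H$ is a nonnegative harmonic function on $\C^n$, hence constant. Therefore $S=\pi^*S_V$ for a positive plurisubharmonic current $S_V$. Since $2^n\langle S_V,\psi\rangle=I_{\lowm}(S,\psi)$, this current does not depend on $S$.

\smallskip\noindent\textbf{Assertion (4).}
The current $S\wedge\omega^j$ has no mass on $\pi^{-1}(\partial B)$. For $j>\lowm$ this is Proposition \ref{P:intrinsic}(1). For $j=\lowm$ it follows from $\sigma_T(\partial B)=0$, \eqref{e:sigma} and conicity. Let $r\to0$ along a sequence for which $T_{1/r}\to S$. By Lemma \ref{L:comp}(2),
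\[
\nu_j(T,B,r)=\int_{\Tube(B,1)}T_{1/r}\wedge\omega^j\wedge\beta^m\longrightarrow I_j(S,\ind_B\omega^j).
\]
This limit is $I_j(S,\chi_0\omega^j)$ if $j>\lowm$, and $I_j(S,\chi_0\omega^j)+\int_B(1-\chi_0)\,d\sigma_T$ if $j=\lowm$. In both cases it is independent of $S$, $\tau$ and $h$.

\smallskip\noindent\textbf{Assertion (5).}
We may assume that $m\ge1$. The form $\omega^j\wedge\alpha^m$ is a linear combination of positive forms $\omega^i\wedge\hat\alpha^{q-i}\le\hat\alpha^q$. Work locally over $V_0$. By Lemma \ref{L:comp}(1), the total variation of $T_\lambda\wedge\omega^j\wedge\alpha^m$ on $\{1/2\le\|y\|\le1\}$ is at most a constant times the mass of $T_\lambda^\#\wedge\hat\alpha^q$ on a slightly larger shell, plus $O(|\lambda|^{-1/2})$. Sum over $\lambda=2^i$ and use \eqref{e:finite}. We find that $\tau_*T\wedge\omega^j\wedge\alpha^m$ has finite total variation on $\Tube(B,r)\setminus V$.

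Fix $\rho>1$ and split the integral defining $\kappa_j$ along $\|y\|=\rho\epsilon$. By the argument for (4) and by \eqref{e:fiber}, the inner part satisfies
\[
\int_{\Tube(B,\rho)}T_{1/\epsilon}\wedge\omega^j\wedge\alpha_1^m\longrightarrow\Big(\frac{\rho^2}{1+\rho^2}\Big)^m\nu_j(T,B)\qquad\text{as }\epsilon\to0.
\]
On the outer part we use the dilation-invariant metric $\hat\alpha+\gamma$. In this metric $\alpha_\epsilon-\alpha=O(\epsilon^2/\varphi)$ by \eqref{e:F}, and $\tau_*T$ has bounded mass on the dyadic shells by assertion (1). So replacing $\alpha_\epsilon$ by $\alpha$ changes the outer part by $O(\rho^{-2})$. Letting $\epsilon\to0$ and then $\rho\to\infty$, we obtain
\[
\kappa_j(T,B,r)=\nu_j(T,B)+\int_{\Tube(B,r)\setminus V}\tau_*T\wedge\omega^j\wedge\alpha^m.
\]
The last integral tends to $0$ with $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:B}]
In both cases, convergence of the integral implies (ii) by Proposition \ref{P:gauge}, and (ii) implies (iii) by Theorem \ref{T:A}.

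Suppose that the integral diverges. Take $T_0$ from Proposition \ref{P:ex}, in the variables $(z_1,w_1)$. By \eqref{e:ex}, its mass on $\{|z_1|<e^{-s}\}$ is $O(G(s)+se^{-2s})=O(G(s))$. Put $a:=\min(n,q)-1$. Then $a\le n-1$, $\lowm\le l-1$ and $1+a+\lowm=q$. Let $P=\C^a\times\C^{\lowm}$ be a coordinate subspace of the space $\C^{n-1}\times\C^{l-1}$ of the remaining variables.

The $(p,p)$-current $T:=T_0\otimes[P]$ on $\D^k$ is positive, and it is closed or pluriharmonic with $T_0$. It satisfies $(\mathrm M_G)$ at every point of $V$. For $B\ni0$, \eqref{e:ex} gives $\mu_{\lowm}(B,e^{-s})\gtrsim b(s)\to\infty$. By Lemma \ref{L:comp}(1), the mass of $T_\lambda$ on a fixed compact subset of $\pi^{-1}(B)$ tends to infinity, whatever the admissible map. So $T$ has no tangent current along $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:C}]
\textbf{Assertion (1).} On compact subsets of a chart, the total variation of $T_{\lambda,1}\wedge\omega^j\wedge\beta^m$ is bounded by a constant times the mass of $T_{\lambda,1}\wedge\omega_w^j$. By Proposition \ref{P:growth}, this mass is $O((\log|\lambda|)^{\upm-j})$. We conclude by Lemma \ref{L:comp}(1).

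\smallskip\noindent\textbf{Assertion (2).} If $q\le l$, then $\nu_q(T,B,r)$ tends to $\int_BT\wedge(\pi\circ\tau)^*\omega^q$. By Proposition \ref{P:growth}, $\ind_VT\wedge\omega_z=0$. By Lemma \ref{L:coef}(2), the measure $\ind_VT\wedge\omega^q$ does not depend on how $\omega$ is extended to $X$. The assertion follows in this case.

Let $l<q$. In an adapted chart, $T':=T\wedge\omega_w^l$ is positive plurisubharmonic and $T'\wedge\omega_w=0$. So $T'$ is thin everywhere, and its lowest index is $0$. By Theorem \ref{T:A}(3), the measures
\[
\pi_*\big(\ind_{\{\|y\|<1\}}\,T_{\lambda,1}\wedge\omega_w^l\wedge\beta^{q-l}\big)
\]
converge to a measure which is independent of $h$. By Theorem \ref{T:AB}, this limit agrees with $f\omega_w^l$ on the small balls whose boundary it does not charge. Hence it equals $f\omega_w^l$.

Now $\omega^l\wedge\beta^{q-l}=\omega^l\wedge(\beta+c\varphi\omega)^{q-l}$ is a product of positive forms, and $\omega^l$ is a smooth multiple of $\omega_w^l$. The tangent currents of $T'$ do not charge $\{\|y\|=1\}$. By Lemma \ref{L:comp}(2), for every test function $\theta$ on $V$ supported in the chart,
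\[
\int_{\Tube(B,1)}\theta\,T_\lambda\wedge\omega^l\wedge\beta^{q-l}\longrightarrow\int_B\theta f\omega^l.
\]
The left side does not involve the chart, so the local functions $f$ glue together. A partition of unity ends the proof.

\smallskip\noindent\textbf{Assertion (3).} Put $d:=\upm-j$. Choose integers $N_i\to\infty$ such that $r_i:=e^{-2N_i}$ satisfies $\varepsilon(\sqrt n\,r_i)\le2^{-id}/i$. The graphs $\{z=e^{N_i(w-2)}\}$ have bounded area in $\D^2$. So
\[
T_0:=\sum_{i\ge1}2^{-i}\,[z=e^{N_i(w-2)}]
\]
is a positive closed current. For this current,
\[
\mu_0(\tfrac12\D,r_i)\ge2^{-i}N_i^2\int_{|w|<1/2,\ \operatorname{Re}w<0}e^{2N_i\operatorname{Re}w}\,\omega_w\gtrsim2^{-i}N_i.
\]
Since $j\le l-d$ and $q-\upm\le n-d$, we can form $T:=T_0^{\otimes d}\otimes[\C^{q-\upm}\times\C^j]$, the last factor being a coordinate subspace of $\C^{n-d}\times\C^{l-d}$. This current has bidimension $(q,q)$ and satisfies $\mu_j(B,\sqrt n\,r_i)\gtrsim(2^{-i}N_i)^d$. So the ratio in the statement is $\gtrsim i$ at $r=\sqrt n\,r_i$.
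\end{proof}

\begin{proof}[Proof of Corollary \ref{C:main}]
Where $T$ has bounded coefficients, $\mu_j(W,r)\lesssim r^{2(j-l+p)}\operatorname{vol}(W)$. So $T$ is thin there and $\sigma_T$ has bounded density. This gives (1).

For (2), cover $X$ by countably many relatively compact charts in which $F=z$. In each of them, let $\rho$ be the image under $F$ of the trace measure of $T$. Fix $0<\delta<1$ and put $t:=2\min(n,q)-2+\delta$. By the Vitali covering lemma, the set of $a$ with $\limsup_{r\to0}r^{-t}\rho(\{\|z-a\|<r\})=\infty$ has zero $t$-dimensional Hausdorff measure. For all other $a$, $(\mathrm M_G)$ holds along $F^{-1}(a)$ with $G(s)=e^{-\delta s}$, and Proposition \ref{P:gauge} applies. Finally, let $\delta\to0$.
\end{proof}

\begin{remark}\label{R:final}
The following examples live on $\D^2$, with $V=\{z=0\}$.
\begin{enumerate}
\item Condition (b) cannot be dropped for pluriharmonic currents. For $G(s)=s^{-1}(1+\log s)^{-2}$, the current of Proposition \ref{P:ex} satisfies (a) everywhere and has no tangent current.
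\item Neither can condition (a). The positive pluriharmonic current $|w|^2[z=0]-\log|z|\,\omega_w$, which is of a well-known type, has $\varkappa_1=0$ and $\mu_0\approx|\log r|$.
\item The condition $\sigma_T(\partial B)=0$ is needed for $j=\lowm$. Take $T=[w=0]$, which is thin everywhere, and $B=\{|w|<1/2,\ \operatorname{Re}w>0\}$. Then $\nu_0(T,B)$ equals $0$ for $\tau=\mathrm{id}$ and $1$ for $\tau(z,w)=(z,w+z)$.
\end{enumerate}
\end{remark}

\begin{remark}
Thinness is optimal in the sense of Theorem \ref{T:B}, but an individual current, such as $[V]$, may have tangent currents without being thin. For an individual current, Proposition \ref{P:criterion} is the exact condition for the convergence of the weighted mass indicators, and Proposition \ref{P:structure} uses nothing more. We have not considered the second interpretation of $\kappa_j$ in \cite{N1}, since it is defined through an approximating sequence.
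\end{remark}

\begin{thebibliography}{99}
\bibitem{Ahn} T. Ahn, \emph{Intersection of positive closed currents}, arXiv:2503.06964.
\bibitem{AB} L. Alessandrini and G. Bassanelli, \emph{Lelong numbers of positive plurisubharmonic currents}, Results Math. \textbf{30} (1996), 191--224.
\bibitem{BE} H. Ben Messaoud and H. El Mir, \emph{Tranchage et prolongement des courants positifs ferm\'es}, Math. Ann. \textbf{307} (1997), 473--487.
\bibitem{BDM} M. Blel, J.-P. Demailly and M. Mouzali, \emph{Sur l'existence du c\^one tangent \`a un courant positif ferm\'e}, Ark. Mat. \textbf{28} (1990), 231--248.
\bibitem{CNS} Z. Chen, V.-A. Nguy\^en and G. Shao, \emph{Uniqueness of tangent currents for positive plurisubharmonic currents}, arXiv:2612.12647.
\bibitem{De} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.
\bibitem{DS} T.-C. Dinh and N. Sibony, \emph{Density of positive closed currents, a theory of non-generic intersections}, J. Algebraic Geom. \textbf{27} (2018), 497--551.
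\bibitem{Le} P. Lelong, \emph{Int\'egration sur un ensemble analytique complexe}, Bull. Soc. Math. France \textbf{85} (1957), 239--262.
\bibitem{N1} V.-A. Nguy\^en, \emph{Positive plurisubharmonic currents: Generalized Lelong numbers and Tangent theorems}, arXiv:2111.11024.
\bibitem{N2} V.-A. Nguy\^en, \emph{The generalized Lelong numbers and intersection theory}, arXiv:2501.02150.
\bibitem{NT} V.-A. Nguy\^en and T. T. Truong, \emph{Uniqueness of tangent currents for positive closed currents}, arXiv:2502.06532.
\bibitem{Sk} H. Skoda, \emph{Prolongement des courants, positifs, ferm\'es de masse finie}, Invent. Math. \textbf{66} (1982), 361--376.
\bibitem{Vu} D.-V. Vu, \emph{Densities of currents and complex dynamics}, arXiv:1902.00666.
\end{thebibliography}

\end{document}
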